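\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{The Geography of the Truncated Concordance Invariants $\nu_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sequences occur as $(\nu_n(K))_{n\geq 0}$ for a knot $K$ in $S^3$, and which occur as $(\nu_n(K))_{n\in\Z}$ when $\tau(K)=0$. For arbitrary $\tau$ we give a necessary condition and a sufficient condition that differ in a single inequality. The construction also produces knots with $\varepsilon=0$ and $\Upsilon\neq0$.
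\end{abstract}
\maketitle

\section{Introduction}

Truong \cite{Truong} used truncated Heegaard Floer homology to define concordance invariants $\nu_n(K)$, $n\in\Z$. They form a nondecreasing sequence with $\nu_0=\tau$, $\nu_1=\nu$ and $\nu_{-n}(K)=-\nu_n(-K)$, and for large $n$ they equal the invariant $\nu^+$ of Hom and Wu \cite{HomWu}. She computed the sequence for thin knots, and showed with torus knots that one gap $\nu_{-1}-\nu_{-2}$ can be arbitrarily large. We show that all the gaps can be prescribed at once.

\begin{theorem}\label{onesided}
A sequence of integers $(a_n)_{n\geq0}$ equals $(\nu_n(K))_{n\geq 0}$ for some knot $K\subset S^3$ if and only if it is nondecreasing, it is eventually equal to a nonnegative constant, and $a_1\leq a_0+1$.
\end{theorem}

Mirroring gives the corresponding statement for $n\leq0$. The two halves of the sequence are not independent, however. The full sequence of any knot is bounded and nondecreasing, and it satisfies $\nu_1-\nu_{-1}\leq 1$ by \cite{HomEps}. We find one further restriction.

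\begin{theorem}\label{main}
Let $(a_n)_{n\in\Z}$ be a bounded nondecreasing sequence of integers with $a_1-a_{-1}\leq1$.
\begin{enumerate}
\item[(i)] If $a_n=\nu_n(K)$ for some knot $K$ and all $n$, then for every $n\geq1$,
\[a_{-n}\leq0\leq a_n\qquad\text{or}\qquad a_n-a_{-n}\geq n.\]
\item[(ii)] There is a knot $K$ with $\nu_n(K)=a_n$ for all $n$, provided that for every $n\geq1$,
\[a_{-n}\leq0\leq a_n\qquad\text{or}\qquad a_n-a_{-n}\geq 2n-1.\]
\end{enumerate}
In particular, every such sequence with $a_{-1}\leq0\leq a_1$ is realized by a knot.
\end{theorem}

This is a complete answer when $\tau=0$. For general $\tau$ we do not close the gap between $n$ and $2n-1$; see Section \ref{future}.

The knots in Theorem \ref{main} are connected sums of torus knots, the following satellites, and their mirrors. Let $\mu\cup P_g$ be the two-bridge link $b(4g^2+4g,-2g-1)$. Regard $P_g$ as a pattern in the complement of $\mu$, and let $G_{N,g}$ be its $(-2)$-twisted satellite with companion $-T_{2,4N+1}$.

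\begin{theorem}\label{blocks}
For $N\geq1$ and $g>2N$,
\[
\nu_n(G_{N,g})=\begin{cases}0,&n\leq N,\\ g-2N,&n>N,\end{cases}
\qquad\text{and}\qquad
\Upsilon_{G_{N,g}}(t)=\min(0,\,2N-gt)\quad\text{for }t\in[0,1].
\]
For each $N$, these knots generate a subgroup $\Z^\infty$ of the concordance group on which $\Upsilon$ is injective, while $\varepsilon$ and all $\nu_n$ with $|n|\leq N$ vanish.
\end{theorem}

Ozsv\'ath, Stipsicz and Szab\'o \cite[Proposition 9.4]{OSS} gave an abstract complex with $\varepsilon=0$ and $\Upsilon\neq0$. Hanselman, Kutluhan and Lidman \cite{HKL} showed that it is not the complex of a knot. Whether any knot has these two properties is recorded as open in \cite{Wang}; see also \cite{HomNote} and \cite[Proposition 1.11]{DHST}. To our knowledge, the $G_{N,g}$ are the first examples.

We also answer three questions from \cite[Section 5]{Truong}. The invariants $\nu_n$ are subadditive for $n>0$ and superadditive for $n<0$ (Proposition \ref{subadd}), and Wu's question has a negative answer (Example \ref{wu}).

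The pattern $P_1$ is the Whitehead pattern, and the prototype for Theorem \ref{blocks} is Hedden's formula for $\tau$ of twisted doubles \cite{Hedden}. The patterns $P_g$ were studied by Patwardhan and Xiao \cite{PX} and by Chen, Zemke and Zhou \cite{CZZ1,CZZ2}. The results of \cite{CZZ2} already give $\tau(G_{N,g})=0$ and $\Upsilon_{G_{N,g}}\leq0$, and \cite{CZZ1} gives an algorithm for the complex of any one such satellite. We use cobordism maps instead, and determine the local equivalence class for all $N$ and $g$. Our use of a positive definite cobordism is a truncated version of an idea of Hedden and Raoux \cite{HR}.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{background} describes $\nu_n$ in terms of local maps. Section \ref{properties} proves subadditivity and Theorem \ref{main}(i). Section \ref{computations} computes the local class of $G_{N,g}$. Section \ref{realization} proves the realization theorems, and Section \ref{future} discusses what remains open.

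\section{Background on the invariants $\nu_n(K)$}\label{background}

Let $\F=\Z/2$, $\R=\F[U,V]$, $W=UV$ and $\m=(U,V)$. Let $C(K)$ be the knot Floer complex over $\R$. It is bigraded, and $\partial$, $U$, $V$ have bidegrees $(-1,-1)$, $(-2,0)$, $(0,-2)$. The \emph{total grading} is the sum of the two gradings. All elements and maps are homogeneous, and $[\partial,f]=\partial f+f\partial$. We write connected sum additively, $O$ for the unknot, and $T=T_{2,3}$. Recall that $C(K+K')\simeq C(K)\otimes C(K')$ and $C(-K)\simeq C(K)^*$.

A finitely generated free complex $C$ is \emph{knot-like} if $U^{-1}C\simeq U^{-1}\R$ and $V^{-1}C\simeq V^{-1}\R$ as bigraded complexes. Let $C,C'$ be knot-like. A chain map $f\colon C/W^n\to C'/W^n$ has \emph{degree $s$} if its bidegree is $(0,-2s)$.
\begin{itemize}
\item After inverting $V$, both homology groups become $V^{-1}\R/(U^n)$, and $f_*$ is multiplication by $0$ or $V^s$. In the second case we call $f$ \emph{$n$-local}.
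\item After inverting $U$, both become $U^{-1}\R/(V^n)$, and $f_*$ vanishes unless $0\leq s<n$. We call an $n$-local map \emph{strong} if $s<0$, or if $f_*$ is multiplication by $V^s$ here too.
\end{itemize}
We allow $n=\infty$, with $W^\infty=0$, and then say \emph{local}. A local map has $s\geq0$ and is strong, since both localized homology groups embed in $W^{-1}\R$. We identify cycles in $C$ with maps $\R\to C$, and maps $C\to C'$ with cycles in $C^*\otimes C'$.

The part of $C(K)$ in Alexander grading $s$ is the large surgery complex $A_s^-$, and the map $v_s$ is localization at $V$. Truncation is reduction modulo $W^n$. So for $n\geq1$ the definition in \cite{Truong} reads
\[
\nu_n(K)=\min\{s \mid C(K)/W^n\text{ contains an $n$-local cycle of degree }s\},
\]
and $n=\infty$ gives $\nu^+(K)$. A local map $C(K)\to C(K')$ of degree $0$ implies $\nu_n(K')\leq\nu_n(K)$ for all $n\neq 0$. Two complexes are \emph{locally equivalent} if such maps exist in both directions.

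Let $S_g=C(T_{2,2g+1})$. It has generators $u_0,\dots,u_g$ and $w_1,\dots,w_g$, all of total grading $-2g$, with $\partial w_i=Uu_{i-1}+Vu_i$. The map
\[\iota\colon S_g\to\R,\qquad \iota(u_i)=U^iV^{g-i},\quad \iota(w_i)=0,\]
makes $S_g$ a free resolution of $\m^g$. It is the only nonzero chain map $S_g\to\R$ of degree $0$. There are local maps
\[\pi\colon S_a\otimes S_b\to S_{a+b},\qquad \Delta\colon S_{a+b}\to S_a\otimes S_b\]
of degree $0$ with $\iota\pi=\iota\otimes\iota$ and $(\iota\otimes\iota)\Delta=\iota$. Here $\pi$ lifts multiplication of ideals, and $\Delta$ maps onto the staircase $(S_a\otimes u_0)+(u_a\otimes S_b)$. Thus $S_g^*\otimes S_{g+c}$ is locally equivalent to $C(cT)$ whenever $g,g+c\geq0$. Put
\[\psi_n(k)=\max(0,\,k-2n+1).\]
By the computation for thin knots in \cite{Truong}, $\nu_n(kT)=k$ and $\nu_{-n}(kT)=\psi_n(k)$ for $k\geq0$ and $n\geq1$.

\section{Properties of the invariants $\nu_n(K)$}\label{properties}

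\begin{proposition}[Subadditivity]\label{subadd}
For $n\geq1$, we have $\nu_n(K+K')\leq\nu_n(K)+\nu_n(K')$ and $\nu_{-n}(K+K')\geq\nu_{-n}(K)+\nu_{-n}(K')$.
\end{proposition}
\begin{proof}
The tensor product of $n$-local cycles is $n$-local, and degrees add. The second inequality is the mirror of the first.
\end{proof}

Since $\nu_n(T)=1$ and $\nu_n(-T)=0$ for $n\geq1$, it follows that for all $n\neq0$,
\begin{equation}\label{step}
\nu_n(K)\leq\nu_n(K+T)\leq\nu_n(K)+1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Choose $n$-local cycles $z\in C(K)/W^n$ of degree $a_n$ and $z'\in C(K)^*/W^n$ of degree $-a_{-n}$. Their pairing lies in $\R/W^n$ and is nonzero after inverting $V$, so it equals $V^{a_n-a_{-n}}$. If $a_n-a_{-n}<n$, this element is also nonzero after inverting $U$. Then so are the classes of $z$ and $z'$, and both degrees are nonnegative.
\end{proof}

\begin{definition}
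A knot $K$ is \emph{regular} if, for $J=K$ and for $J=-K$, and for all $n\geq1$, the complex $C(J)/W^n$ contains a strong $n$-local cycle of every degree $s\geq\nu_n(J)$.
\end{definition}

\begin{lemma}\label{regular}
If $\nu^+(J)\leq\max(\nu(J),0)$ for $J=\pm K$, then $K$ is regular. In particular, $kT$ is regular for all $k\in\Z$.
\end{lemma}
\begin{proof}
Let $s\geq\nu_n(J)$. If $s<0$, every $n$-local cycle of degree $s$ is strong. If $s\geq0$, then $s\geq\nu^+(J)$, and we can reduce a local cycle modulo $W^n$.
\end{proof}

The next family has the same properties as the knots $(k+1)T$ for our purposes, but a different value of $\tau$.

\begin{lemma}\label{base}
For $k\in\Z$, the knot $X_k=(k+3)T-T_{3,4}$ is regular and has $\tau(X_k)=k$. For $k\geq0$ and $n\geq1$, we have $\nu_n(X_k)=k+1$ and $\nu_{-n}(X_k)\geq\psi_n(k+1)$.
\end{lemma}
\begin{proof}
The value of $\tau$ follows from additivity. The complex $C(T_{3,4})$ is a free resolution of the ideal $I=(V^3,UV,U^3)$. The inclusions $\m^3\subset I\subset\m^2$ give local maps $C((k+1)T)\to C(X_k)\to C(kT)$ of degree $0$.

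Let $k\geq0$, and suppose that $\nu(X_k)\leq k$. Then there is a $1$-local map $C(T_{3,4})\to S_{k+3}$ of degree $k$. It induces a homomorphism $I\to\m^{k+3}/W\m^{k+3}$ with $V^3\mapsto V^{k+3}$ and, for grading reasons, $UV\mapsto0$. The relation $U\cdot V^3=V^2\cdot UV$ gives $UV^{k+3}\in W\m^{k+3}$, which is false. So $k+1\leq\nu(X_k)\leq\nu^+(X_k)\leq k+1$.

For every $k$ we have $\nu^+(X_k)\leq\max(k+1,0)$ and $\nu^+(-X_k)\leq\max(-k,0)$. Hence Lemma \ref{regular} applies.

Finally, $\nu_{-n}(X_k)\geq\nu_{-n}(kT)\geq0$ for $k\geq0$. If $k+2-2n\geq0$, define $\m^{k+3}\to I/W^nI$ by sending $U^iV^{k+3-i}$ to $U^iV^{2n+1-i}$ for $i\leq n$, and to $0$ for $i>n$. This is well defined because $W^{n+1}\in W^nI$. It lifts to an $n$-local map $S_{k+3}\to C(T_{3,4})$ of degree $2n-2-k$. Thus $\nu_{-n}(X_k)\geq k+2-2n$.
\end{proof}

\section{Computations}\label{computations}

For $N\geq1$ and $g\geq0$, define
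\[
B_{N,g}=\R x\oplus\R y\oplus S_g,\qquad \partial x=W^Ny,\quad\partial y=0,\quad\partial z=\partial_{S_g}z+\iota(z)y\quad(z\in S_g).
\]
Here $x$ has bigrading $(0,0)$, $y$ has bigrading $(2N-1,2N-1)$, and $S_g$ is shifted by $(2N,2N)$. After inverting $U$ or $V$, choose a cycle $e\in S_g$ with $\iota(e)=1$. Then $x+W^Ne$ generates the homology, so $B_{N,g}$ is knot-like. We record three properties.
\begin{itemize}
\item The coefficient of $x$ is a local map $B_{N,g}\to\R$ of degree $0$.
\item The inclusion of $x$ is a strong $N$-local cycle of degree $0$.
\item The projection $\phi\colon B_{N,g}\to S_g$ is a chain map of bidegree $(-2N,-2N)$. It sends the generator $x+W^Ne$ to $W^Ne$.
\end{itemize}

\begin{theorem}\label{class}
The complex $C(G_{N,g})$ is locally equivalent to $B_{N,g}$.
\end{theorem}

We use Zemke's link cobordism maps \cite{Zem1}, their gradings \cite{Zem2}, and his description of the K\"unneth equivalence as a cobordism map \cite{Zem3}. Let $E$ be the solid torus complementary to a neighborhood of $\mu$. The patterns $P_g$ have winding number zero in $E$. So a cobordism given by $2$-handles attached outside $E$ shifts both gradings by $(c_1^2-2\chi-3\sigma)/4$. After inverting $V$, it induces the usual map on $\CF^-$. We write $W$ for the variable in $\CF^-$, and grade $\CF^-(S^3)\simeq\F[W]$ with $1$ in degree $0$.

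\begin{lemma}\label{lens}
For large odd $m$, the complex of $P_g\subset S^3_m(\mu)$ in the self-conjugate Spin$^c$ structure is homotopy equivalent to $S_g$, with both gradings shifted by $(m-1)/4$.
\end{lemma}
\begin{proof}
By Y. Liu \cite{YLiu} (see also \cite[Section 4]{BLiu}), $\mu\cup P_g$ is an L-space link with unknotted components and linking number zero. Its Alexander polynomial is
\[(-1)^g\sum_{|i+1/2|+|j+1/2|\leq g}(-1)^{i+j}t_1^{i+1/2}t_2^{j+1/2}.\]
The formula of Gorsky and N\'emethi \cite{GN} then gives, for $s\geq0$, the following values of its $H$-function:
\[H(0,s)=\sum_{r=s}^{g-1}(-1)^{g-1-r}(r-s+1)=\max\big(0,\lceil (g-s)/2\rceil\big).\]
Compare the large surgery theorem for the link \cite{MO} with the one for the knot $P_g\subset S^3_m(\mu)$ \cite{OSknots}. In Alexander grading $s$, the homology of our complex is $\F[W]$, with top grading $(m-1)/4-2H(0,s)$. So the homology embeds in its localization $W^{-1}\R$. By the displayed formula and conjugation symmetry, the image is $\m^g$.

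Choose cycles representing the generators of $\m^g$, and chains bounding the relations between them. This gives a quasi-isomorphism from $S_g$. Both complexes are finitely generated, free and graded, so it is a homotopy equivalence.
\end{proof}

The pattern $P_0$ is an unknot in a ball. The next lemma compares it with $P_g$. The device of replacing a double point by a Hopf link appears in work of Juh\'asz and Zemke \cite{JZ}.

\begin{lemma}\label{crossing}
For each Spin$^c$ rational homology sphere $M$ containing $E$, there are bigrading-preserving chain maps
\[\alpha_M\colon C(M,P_g)\to C(M,P_0),\qquad\beta_M\colon S_g\otimes C(M,P_0)\to C(M,P_g)\]
with the following properties.
\begin{enumerate}
\item[(a)] Up to homotopy, they commute with the maps for $2$-handles attached outside $E$.
\item[(b)] If $M=Y\#M'$ with $E\subset M'$, then $\alpha_M\simeq1\otimes\alpha_{M'}$ and $\beta_M\simeq1\otimes\beta_{M'}$.
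\item[(c)] After inverting $V$, the map $\alpha_M$ is a quasi-isomorphism. So is $\beta_M$ when $M=S^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have the continued fractions
\[[2g,1,2g]=\frac{4g^2+4g}{2g+1},\qquad[2g,-1,2g]=\frac{4g^2-4g}{2g-1}.\]
So one crossing change turns $\mu\cup P_g$ into $\mu\cup P_{g-1}$. Both linking numbers vanish, so the crossing is a self-crossing. The components of a two-bridge link are interchangeable, so we may assume that it belongs to $P_g$.

Changing a positive crossing to a negative one is achieved by a $(-1)$-framed handle along a crossing circle of linking number zero. This cobordism is a blow-up. With $c_1^2=-1$, its map preserves the bigrading and is a quasi-isomorphism after inverting $V$. If our crossing were negative in $P_g$, then Lemma \ref{lens} would give a local map $S_{g-1}\to S_g$ of degree $0$, which the total grading forbids. So it is positive. Let $\alpha_M$ be the composite of $g$ such maps.

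The knot $P_g$ is obtained from the split union of $P_{g-1}$ and a positive Hopf link $\Lambda$ by two fusion bands in $E$. This gives a cobordism from $(S^3,\Lambda)\sqcup(M,P_{g-1})$ to $(M,P_g)$ whose surface is an annulus with two holes. Decorate the annulus by two arcs joining its ends. One arc is vertical, at a point $p$ of the knot away from the bands, and the other passes through both holes. We obtain a chain map
\[\Gamma\colon C(\Lambda)\otimes C(M,P_{g-1})\to C(M,P_g).\]
Over $\R$, the complex $C(\Lambda)$ has generators $a,b,c,d$ with $\partial b=\partial c=Ua+Vd$. Its homology is $\m\oplus\R$, with the two summands in gradings of opposite parity. So it is torsion-free, and has dimension at most one in each bigrading.

Cap off $\Lambda$ by its Seifert annulus, pushed into $B^4$. Decorate the cap so that one of the two subsurfaces consists of two half-disks at the boundary. The two choices of subsurface give cycles $t,t'\in C(\Lambda)$. The maps $\Gamma(t\otimes-)$ and $\Gamma(t'\otimes-)$ are those of a genus one cobordism with all its genus in one subsurface. For $M=S^3$, they become multiplication by $V$ and by $U$ after inverting $W$ \cite[Theorem 1.7]{Zem2}. Hence $Ut$ and $Vt'$ are nonzero classes in the same bigrading, and so they are homologous.

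There is therefore a chain map $S_1\to C(\Lambda)$ with $u_0\mapsto t$ and $u_1\mapsto t'$. We choose it independently of $M$. Composing with $\Gamma$ gives a bigrading-preserving map $S_1\otimes C(M,P_{g-1})\to C(M,P_g)$, which is local for $M=S^3$. Let $\beta_M$ be the composite of $g$ such maps with an iterate $S_g\to S_1^{\otimes g}$ of $\Delta$. This proves (c).

All these cobordisms are products outside $E$ and near $p$. So (a) follows from the composition law. The same holds for (b), where we form the K\"unneth cobordism at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Put $T'=T_{2,4N+1}$, $Q=-T'$ and $G=G_{N,g}$. The knot $T'$ is an L-space knot with $V_0(T')=V_1(T')=N$. Embed $E$ as a neighborhood of $Q$, with its longitude along the $(-2)$-framed longitude of $Q$. Then $P_g$ becomes $G$, and $P_0$ becomes $O$. Write $\alpha\colon C(G)\to\R$ and $\beta\colon S_g\to C(G)$ for the maps of Lemma \ref{crossing} in this embedding.

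Let $\gamma_r$ be the $r$-framed longitude of $Q$, on a torus just outside $E$, and give it the surface framing $r$. Surgery on $\gamma_r$ compresses this torus. It yields the connected sum of $S^3_r(Q)$ and a filling of $E$. For $r=-2$ the filling is $S^3$, with $E$ embedded in the standard way. For $r=-1$ it is $S^3_1(\mu)$.

\smallskip
\emph{A local map $C(G)\to B_{N,g}$.} Attach a handle along $\gamma_{-1}$. Then attach $m-1$ handles along $(-1)$-framed meridians of $\mu$, where $m$ is large and odd. The result is a negative definite cobordism from $S^3$ to $S^3_{-1}(Q)\#S^3_m(\mu)$. The second stage has even intersection form, with $-2$ on the diagonal and $-1$ elsewhere. Choose the Spin$^c$ structure with $c_1^2=-1$ on the first stage and $c_1=0$ on the second. Its grading shift is $(m-1)/4$.

Since $d(S^3_{-1}(Q))=2V_0(T')=2N$, there is a chain map $\CF^-(S^3_{-1}(Q))\to\F[W]$ of degree $-2N$ that is a quasi-isomorphism after inverting $W$. Compose the cobordism map with this map and use Lemma \ref{lens}. For the patterns $P_g$ and $P_0$ we obtain chain maps
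\[\Phi\colon C(G)\to S_g,\qquad\Phi_0\colon\R\to\R\]
of bidegree $(-2N,-2N)$. A negative definite cobordism with $b_1=0$ induces an isomorphism on $\mathrm{HF}^\infty$ \cite{OSabs}, so $\Phi_0=W^N$.

By Lemma \ref{crossing}(c), the map $\alpha_{S^3_m(\mu)}\colon S_g\to\R$ is nonzero, so it equals $\iota$. Parts (a) and (b) now give $\iota\Phi\simeq W^N\alpha$, say $\iota\Phi+W^N\alpha=\kappa\partial$. Then
\[z\longmapsto\alpha(z)x+\kappa(z)y+\Phi(z)\]
is a chain map $C(G)\to B_{N,g}$ of degree $0$. It is local because $\alpha$ is.

\smallskip
\emph{A local map $B_{N,g}\to C(G)$.} Let $Y=S^3_{-2}(Q)=-S^3_2(T')$. We use the integer surgery formula for $S^3_2(T')$; see \cite[Theorem 1.1]{OSint}, and \cite{MO} for the minus version. It expresses $\CF^-(S^3_2(T'))$ as a mapping cone of complexes $A_s$ and $B_s$, each of which may be replaced by $\F[W]$. The inclusion of $B_1$ is the map induced by the trace of the surgery in one Spin$^c$ structure. The only arrows into $B_1$ come from $A_1$ and $A_{-1}$, and both are multiplication by $W^{V_1(T')}=W^N$. Thus the projection onto $B_1$ is a chain map modulo $W^N$, and it is left inverse to the cobordism map.

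Now dualize. Turning the trace around gives the cobordism from $Y\#S^3$ to $S^3$ whose handle is dual to $\gamma_{-2}$. Let $F_0\colon\CF^-(Y)\to\F[W]$ be its map in the chosen Spin$^c$ structure. We have found chains $\xi,\eta\in\CF^-(Y)$ with
\[\partial\xi=W^N\eta,\qquad F_0(\xi)=1.\]
Then $\partial\eta=0$ and $F_0(\eta)=0$.

The pattern $P_g$ is unknotted in the standard embedding. So with this pattern the same cobordism gives a map $F\colon\CF^-(Y)\otimes_{\F[W]}\R\to C(G)$. By Lemma \ref{crossing}(c), the maps $\alpha$ and $\beta$ for the standard embedding are the identity of $\R$ and $\iota$, respectively. Parts (a) and (b) give
\[\alpha F\simeq F_0,\qquad F\circ(1\otimes\iota)\simeq\beta\circ(F_0\otimes1),\]
where the second pair of maps is defined on $\CF^-(Y)\otimes_{\F[W]} S_g$.

Evaluate the second relation on the cycle $\eta$. Since $F_0(\eta)=0$, there is a map $\lambda\colon S_g\to C(G)$ with $[\partial,\lambda](z)=\iota(z)F(\eta)$. Therefore
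\[x\mapsto F(\xi),\qquad y\mapsto F(\eta),\qquad z\mapsto\lambda(z)\quad(z\in S_g)\]
is a chain map $B_{N,g}\to C(G)$ of degree $0$. By the first relation, its composite with $\alpha$ sends the generator $x+W^Ne$ to $1$ modulo $W^N$. So it is local.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}]
We compute with $B=B_{N,g}$. The first two properties of $B$ give $\nu_n=0$ for all $n\leq N$. They also show that $B$, and any tensor product of copies of the $B_{N,g}$ and their duals, has $N$-local maps of degree $0$ to and from $\R$. So $\nu_n$ for $|n|\leq N$, and hence $\varepsilon$, vanish on the whole subgroup.

Let $n>N$. The element $V^{g-2N}x+u_N$ is a local cycle, so $\nu_n\leq g-2N$. Conversely, $\phi$ sends an $n$-local cycle of degree $s$ to a nonzero element of $S_g/W^n$ of total grading $-4N-2s$. This forces $s\geq g-2N$.

The value $\Upsilon(t)$ is the largest grading of a non-torsion class after substituting $U=v^{2-t}$ and $V=v^t$, where $v$ has degree $-1$ \cite{OSS,Zem2}. A cycle is non-torsion exactly when its coefficient of $x$ is nonzero. For $t\leq1$ the image of $\iota$ is generated by $v^{gt}$. So $v^r$ occurs as the coefficient of $x$ in a cycle exactly when $r\geq0$ and $r+2N\geq gt$. This gives the formula for $\Upsilon$. For fixed $N$, these functions have their singularities in $(0,1)$ at the distinct points $2N/g$, so they are linearly independent.
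\end{proof}

\section{Prescribing the invariants $\nu_n(K)$}\label{realization}

For large $g$, adding $G_{N,g+c}-G_{N,g}$ to a knot has no effect on $\nu_n$ for $|n|\leq N$. Beyond that range it acts like adding $c$ trefoils, as far as monotonicity permits. To prove this we need an algebraic lemma.

\begin{lemma}\label{torsion}
Let $D$ be a finitely generated complex of $\R/W^N$-modules. There is an integer $k_0$ with the following property. If $k\geq k_0$, and a cycle $\theta\in D$ is null-homologous in both $U^{-1}D$ and $V^{-1}D$, then $\theta\iota\colon S_k\to D$ is null-homotopic.
\end{lemma}
\begin{proof}
The classes of such cycles form a finitely generated module, so they are all killed by $U^j$ and $V^j$ for one $j$. Write $U^j\theta=\partial p$ and $V^j\theta=\partial q$. For $k\geq2(j+N)-1$, set $\kappa(w_i)=0$ and
\[
\kappa(u_i)=\begin{cases}U^iV^{k-i-j}q,&i<j+N,\\ U^{i-j}V^{k-i}p,&i\geq j+N.\end{cases}
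\]
Then $\partial\kappa(u_i)=\iota(u_i)\theta$. Also $\kappa(\partial w_i)=0$ for $i\neq j+N$. For $i=j+N$, both terms of $\kappa(\partial w_i)$ are divisible by $W^N$, so they vanish too.
\end{proof}

\begin{proposition}\label{splice}
Let $N\geq1$ and $c\in\Z$, and suppose that $J$ and $J+cT$ are regular. For all sufficiently large $g$, the knot $J'=J+G_{N,g+c}-G_{N,g}$ is regular, and
\[
\nu_n(J')=\begin{cases}
\max\big(\nu_N(J),\ \nu_n(J+cT)\big),&n>N,\\
\nu_n(J),&|n|\leq N,\\
\min\big(\nu_{-N}(J),\ \nu_n(J+cT)\big),&n<-N.
\end{cases}
\]
\end{proposition}
\begin{proof}
Write $A=C(J)$ and $B_g=B_{N,g}$. By Theorem \ref{class}, we may replace cycles for $J'$ by chain maps $B_g\to A\otimes B_{g+c}$. Each $B_g$ has strong $N$-local maps of degree $0$ to and from $\R$. This proves the formula, and the regularity condition, for $|n|\leq N$. Mirroring replaces $(J,c,g)$ by $(-J,-c,g+c)$. So it remains to treat $n>N$. The bounds on $g$ below do not depend on $n$.

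\smallskip
\emph{Lower bound.} Monotonicity gives $\nu_n(J')\geq\nu_N(J)$. Suppose that $f\colon B_g\to A\otimes B_{g+c}$ is $n$-local of degree $s<\nu_n(J+cT)$. Put $F=(1\otimes\phi)f$, a map to $A\otimes S_{g+c}$ modulo $W^n$. The elements $F(x)$ and $F(y)$ have total grading at least $-2\nu^+(J+cT)-4N$. For large $g$, the complex $A\otimes S_{g+c}$ vanishes in these gradings. So $F(x)=F(y)=0$, and $F$ restricts to a chain map $h\colon S_g\to A\otimes S_{g+c}$ of degree $s$.

After inverting $V$, the class of $W^Nh(e)=F(x+W^Ne)$ is $W^NV^s$ times the generator. This is nonzero because $n>N$. So $h$ is $n$-local, and $\nu_n(J+cT)\leq s$. This is a contradiction.

\smallskip
\emph{Upper bound and regularity.} Let $s\geq\max(\nu_N(J),\nu_n(J+cT))$. We construct a strong $n$-local map $f\colon B_g\to A\otimes B_{g+c}$ of degree $s$. Fix $g_0\geq\max(0,-c)$. By regularity there are a strong $N$-local cycle $\xi$ in $A$ and a strong $n$-local map $h_0\colon S_{g_0}\to A\otimes S_{g_0+c}$, both of degree $s$. Lift them to $\R$, and write
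\[\partial\xi=W^N\eta,\qquad[\partial,h_0]=W^n\rho_0.\]
Then $\eta$ and $\rho_0$ are cycles. We abbreviate $1\otimes\iota$ to $\iota$.

Consider the cycles $\iota h_0+\xi\iota$ and $\iota\rho_0$ in $D=\Hom(S_{g_0},A)/W^N$. Both are null-homologous after inverting $U$ or $V$. For the first, this is because $h_0$ and $\xi$ are strong and have the same degree. For the second, it is because its gradings are odd.

Let $g=g_0+k$, with $k\geq k_0$ as in Lemma \ref{torsion} for this $D$. Define maps $S_g\to A\otimes S_{g+c}$ by
\[h=(1\otimes\pi)(h_0\otimes1_{S_k})\Delta,\qquad\rho=(1\otimes\pi)(\rho_0\otimes1_{S_k})\Delta.\]
Then $[\partial,h]=W^n\rho$, and $h$ is a strong $n$-local map. By the lemma, $\iota h+\xi\iota$ and $\iota\rho$ are null-homotopic modulo $W^N$. So there are maps $\kappa,\kappa',\lambda_0,\lambda'\colon S_g\to A$ with
\[\iota h+\xi\iota=[\partial,\kappa]+W^N\lambda_0,\qquad\iota\rho=[\partial,\kappa']+W^N\lambda'.\]
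Apply $[\partial,-]$ to the first equation and cancel $W^N$. This gives $[\partial,\lambda_0]=\eta\iota+W^{n-N}\iota\rho$. Put $\lambda=\lambda_0+W^{n-N}\kappa'$. Modulo $W^n$ we then have
\begin{equation}\label{homotopies}
[\partial,h]=0,\qquad[\partial,\lambda]=\eta\iota,\qquad\iota h+\xi\iota=[\partial,\kappa]+W^N\lambda.
\end{equation}

Define
\[
f(x)=\xi\otimes x,\qquad f(y)=\eta\otimes x+\xi\otimes y,\qquad f(z)=h(z)+\lambda(z)\otimes x+\kappa(z)\otimes y\quad(z\in S_g).
\]
Then $[\partial,f]$ vanishes on $x$ and $y$. On $S_g$, its components in $A\otimes S_{g+c}$, $A\otimes x$ and $A\otimes y$ vanish by the three equations \eqref{homotopies}. So $f$ is a chain map modulo $W^n$.

Finally, invert $U$ or $V$. The coefficient of $x$ in $f(x+W^Ne)$ is $\xi+W^N\lambda(e)$, which equals $\iota h(e)+\partial\kappa(e)$ by \eqref{homotopies}. Thus $f$ and $h$ induce the same maps on localized homology, and $f$ is a strong $n$-local map.
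\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
If $a_1=a_{-1}$, the hypothesis for $n=1$ forces $a_1=0$. Otherwise $a_{-1}=a_1-1$, and after mirroring we may assume that $a_1\geq1$. In both cases $a_n\geq0$ for $n\geq1$, and the hypothesis becomes
\begin{equation}\label{hyp}
a_{-n}\leq\psi_n(a_n)\qquad(n\geq1).
\end{equation}

Call a function $p(n,d)$ of integers $n\neq0$ and $d$ \emph{realizable} if the following holds. For every $r$ there is a knot $J$ with $\tau(J)=a_0$ such that, for all $|d|\leq r$, the knot $J+dT$ is regular and $\nu_n(J+dT)=p(n,d)$ for all $n\neq0$. A realizable function is nondecreasing in $n$. By \eqref{step}, it increases by $0$ or $1$ when $d$ increases by $1$. Also $p(-n,d)\leq a_0+d$ for $n\geq1$. Define
\[
(\sigma_{N,c}\,p)(n,d)=\begin{cases}
\max\big(p(N,d),\ p(n,d+c)\big),&n>N,\\
p(n,d),&|n|\leq N,\\
\min\big(p(-N,d),\ p(n,d+c)\big),&n<-N.
\end{cases}
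\]
If $p$ is realizable, then so is $\sigma_{N,c}\,p$. Indeed, take $J$ for the bound $r+|c|$, and apply Proposition \ref{splice} with one large $g$ to the finitely many knots $J+dT$ with $|d|\leq r$.

We prove by induction on $N\geq1$ that there is a realizable $p$ satisfying:
\begin{enumerate}
\item[(1)] $p(n,0)=a_n$ for $1\leq|n|\leq N$;
\item[(2)] $p(n,d)=a_N+d$ for $n\geq N$ and $d\geq0$;
\item[(3)] $p(-n,d)\geq\min\big(a_{-N},\psi_n(a_N+d)\big)$ for $n\geq N$ and $d\geq0$.
\end{enumerate}
For $N=1$, take $p(n,d)=\nu_n(J+dT)$, where $J=a_1T$ if $a_0=a_1$, and $J=X_{a_0}$ if $a_0=a_1-1$. Lemmas \ref{regular} and \ref{base} give the required properties. In the second case, $\nu_{-1}(J)=a_{-1}$ because $\psi_1(a_1)\leq\nu_{-1}(J)\leq\tau(J)$ and both bounds equal $a_1-1$.

Suppose that $p$ works for $N$, and put $c=a_{N+1}-a_N\geq0$. As $b$ increases from $0$, the value $p(-N,-b)$ decreases from $a_{-N}$ to $-\infty$ in steps of size at most one. Choose $b\geq0$ with $p(-N,-b)=a_{-N-1}$, and set
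\[p'=\sigma_{N,-b}\,\sigma_{N,b+c}\,p.\]
This agrees with $p$ for $|n|\leq N$. For $n>N$, monotonicity in $d$ gives
\begin{align*}
p'(n,d)&=\max\big(p(N,d),\ p(n,d+c)\big),\\
p'(-n,d)&=\min\big(p(-N,d-b),\ p(-n,d+c)\big).
\end{align*}
For $d\geq0$, the first expression equals $a_{N+1}+d$ by (2). The second is at least $\min(a_{-N-1},\psi_n(a_{N+1}+d))$, by (3) and the choice of $b$. For $n=N+1$ and $d=0$, this lower bound is $a_{-N-1}$ by \eqref{hyp}, and it is attained because $p(-N,-b)=a_{-N-1}$. So $p'$ works for $N+1$.

Now take $N$ so large that the sequence is constant for $n\geq N$ and for $n\leq-N$, and that $\psi_N(a_N)=0$. Then $a_{-N}\leq0$ by \eqref{hyp}. For $n\geq N$, property (2) gives $p(n,0)=a_N$. Property (3) and monotonicity give $p(-n,0)=a_{-N}$. Any knot realizing $p$ at $d=0$ therefore has the required invariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onesided}]
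The conditions are necessary by monotonicity and stabilization \cite{Truong}, together with $\nu^+\geq0$ and $\nu\leq\tau+1$. Conversely, choose $n_0\geq1$ with $a_{n_0}\geq0$ and $a_1-2n_0+1\leq0$. Put
\[a_{-n}=a_1-2\min(n,n_0)+1\qquad(n\geq1).\]
The extended sequence is bounded and nondecreasing, and $a_1-a_{-1}=1$. We have $a_n-a_{-n}\geq2n-1$ for $1\leq n\leq n_0$, and $a_{-n}\leq0\leq a_n$ for $n>n_0$. Now apply Theorem \ref{main}(ii).
\end{proof}

\begin{example}\label{wu}
Wu asked whether two knots $K,K'$ with the same invariants $\nu_n$ must satisfy $\nu^+(K-K')=\nu^+(K'-K)=0$ \cite[Section 5]{Truong}. Let $K_g=G_{1,g+1}-G_{1,g}$. By Proposition \ref{splice} with $J=O$, for all large $g$ we have $\nu_n(K_g)=0$ for $n\leq1$ and $\nu_n(K_g)=1$ for $n\geq2$. By Theorem \ref{blocks}, the functions $\Upsilon_{K_g}$ are pairwise distinct. So no two of these knots are locally equivalent, and the answer is no.
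\end{example}

\section{Further Directions}\label{future}

Theorem \ref{main} leaves one kind of sequence undecided. These are the sequences that satisfy the condition in (i) but have, for some $n\geq2$,
\[n\leq a_n-a_{-n}\leq2n-2\qquad\text{with }a_{-n}\geq1\text{ or }a_n\leq-1.\]
The bound in (i) cannot be improved for abstract knot-like complexes. Consider the free resolution of the ideal $(U^k,V^k)$. It has $\nu_n=k$ for $n\geq0$. For $1\leq n<k$, the assignment $V^k\mapsto V^n$, $U^k\mapsto0$ is an $n$-local map to $\R$. Together with the argument for (i), this gives $\nu_{-n}=k-n$.

\begin{question}
Is the free resolution of $(U^k,V^k)$ locally equivalent to the complex of a knot in $S^3$ for every $k$? More generally, is the condition in Theorem \ref{main}(i) sufficient?
\end{question}

Truong also asked whether some $\nu_n$ can be nonzero on a knot of finite concordance order. Such a knot has $\varepsilon=0$, and Theorem \ref{main} shows that this alone does not force any $\nu_n$ with $|n|\geq2$ to vanish. The knots in Theorem \ref{blocks} have infinite order, and we do not settle that question.

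\end{document}
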